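# A short proof of black hole rigidity under nontrapping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Radu proved that a smooth stationary vacuum black hole has a Kerr exterior if no null geodesic orthogonal to the stationary Killing field is trapped. We give a much shorter proof under the same hypotheses. Along such geodesics, the distance to the set of points with no local timelike Killing field obeys a minimum principle. A continuity argument on a circle of initial directions then shows that this set is empty.

## 1. Introduction

### The theorem

Let $(\mathcal M,g)$ be a smooth, connected, oriented and time-oriented four-dimensional vacuum spacetime. Let $T$ be a Killing field, with flow $\Phi_t$. Our hypotheses are those of Radu [R1].

**(GR)** There is an end $\mathcal M_{\rm end}\cong\mathbb R\times\{x\in\mathbb R^3:|x|>R\}$ in which $T=\partial_t$ is future timelike and, with $M>0$,
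$$g_{00}=-1+2M|x|^{-1}+O_6(|x|^{-2}),\qquad g_{ij}=\delta_{ij}+O_6(|x|^{-1}),\qquad g_{0i}=O_6(|x|^{-2}).$$
The domain of outer communications $E=I^+(\mathcal M_{\rm end})\cap I^-(\mathcal M_{\rm end})$ is globally hyperbolic. There is an embedded, spacelike, acausal, edgeless hypersurface $\Sigma^0\cong\{x\in\mathbb R^3:|x|>1/2\}$ which is the slice $t=0$ in the end. Its part $\Sigma=\{|x|>1\}$ equals $\Sigma^0\cap I^\pm(\mathcal M_{\rm end})$. The orbits of $T$ in $E$ are complete and meet $\Sigma$.

**(SBS)** The horizons $\mathcal H^\pm=\partial I^\mp(\mathcal M_{\rm end})$ meet in the sphere $S=\{|x|=1\}\subset\Sigma^0$. Near $S$ they are smooth, transverse, nonexpanding null hypersurfaces tangent to $T$.

Let $\pi:E\to Q$ be the projection onto the space of $T$-orbits. A null vector or null geodesic has *zero energy* if it is orthogonal to $T$.

**(NT)** No maximal zero-energy null geodesic of $E$ projects into a compact subset of $Q$.

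**Theorem 1.** *Under (GR), (SBS) and (NT), $(E,g)$ is isometric to the exterior of a nonextremal Kerr spacetime.*

### Earlier work

For analytic metrics, Kerr uniqueness goes back to Hawking, Carter and Robinson; a complete proof is in [CC]. For smooth metrics it was proved by Ionescu and Klainerman [IK1] under a condition on $S$, and by Alexakis, Ionescu and Klainerman [AIK2, AIK3] under smallness assumptions. Theorem 1 was conjectured by these three authors [IK3]. Two approaches to it are known.

Radu [R1] gave the first proof. He uses Zorn's lemma to choose a maximal domain of axisymmetry whose complement is convex along short null geodesics. He proves uniform estimates along rotational orbits, shows that the complement has positive reach, analyses its normal cones, and glues local extensions around complete orbits. This shows that the boundary is a smooth photon surface. A separate reflection argument continues its null geodesics through the ergosurface, contradicting (NT).

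Huang, Li, Li and Zhu [HLLZ], building on [R2], have since proved Kerr uniqueness without (NT). They assume that $\Sigma$ is a maximal Cauchy surface, and remark that a maximal slice can be obtained from work of Chruściel and Wald. They apply a family of Harrison transformations and construct maximal slices for the resulting Einstein–Maxwell metrics. Null area comparison and the area–charge inequality then verify the hypothesis of [IK1].

### What is new

The contribution of this paper is a simpler proof of Theorem 1. It uses (NT), so it does not reprove the theorem of [HLLZ]. Let
$$A=\{p\in E:\text{ some Killing field defined near }p\text{ is timelike at }p\}.$$
This set is open and $T$-invariant. The main point is to prove $A=E$, which we do in two steps.

1. **A minimum principle (Section 4).** Along a rotationally invariant family of zero-energy null geodesics in $A$, a weighted distance to $E\setminus A$ has no small interior minimum. This is one computation on a Riemannian surface, and the ergosurface is not a special case in it.
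2. **A continuity argument (Section 5).** Fix a point near the horizon. The zero-energy null directions there form a connected set. Those whose rotated geodesics stay in $A$ form a nonempty subset, which is open by (NT) and closed by step 1.

No maximal domain, boundary regularity theory, gluing of Killing fields or analysis of the ergosurface is needed. Nor do we construct auxiliary solutions or maximal slices. Beyond textbook material we use only Theorems A–D below. All four are also used in [R1], and all were available when the conjecture was posed.

Step 1 is modelled on Oka's lemma and the continuity principle of several complex variables [H, §2.6]. From [R1] we take two ideas: circularity reduces pseudoconvexity to a condition on one curve in a surface, and (NT) excludes degenerate Killing orbits. The preparatory Section 3 and the horizon extension in Section 6 also follow [R1] in substance, and we include their proofs.

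## 2. Results used

We write $\nabla$ for the connection of $g$.

**Theorem A** [AIK1, Theorem 1.1]. *Under (SBS) there is a nontrivial Killing field near $S$ which is tangent to the null generators of both horizons.*

**Theorem B** [IK3, Theorem 2.4]; see also [IK1, IK2]. *Let $f$ be smooth near a point $q$ at which $T\neq0$, with $Tf=0$, $f(q)=0$ and $df(q)\ne0$. Suppose that $\nabla^2f(X,X)<0$ for every null vector $X\neq 0$ at $q$ with $Xf=g(T,X)=0$. Then every Killing field on $\{f<0\}$ which commutes with $T$ extends as a Killing field to a neighbourhood of $q$.*

**Theorem C** (Müller zum Hagen [MzH]; Nomizu [N], see also [C]). *A vacuum metric with a timelike Killing field is analytic in suitable local coordinates. On an analytic spacetime, a germ of a Killing field continues uniquely along any path, and the result depends only on the homotopy class of the path.*

Thus normal coordinates make $A$ an analytic spacetime. Killing fields and local isometries of $A$ are analytic.

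Following [CC, Definition 1.1], a stationary spacetime with one asymptotically flat end is *$I^+$-regular* if:

- $T$ is complete and $E$ is globally hyperbolic;
- $E$ contains a connected acausal spacelike hypersurface whose closure is a manifold with boundary, made of a compact set and the asymptotic slice;
- the boundary lies in $\mathcal E^+=\partial E\cap I^+(\mathcal M_{\rm end})$ and meets each generator of $\mathcal E^+$ once.

**Theorem D** (classical uniqueness). *Let a smooth asymptotically flat vacuum spacetime be $I^+$-regular, with $\mathcal E^+$ a connected nondegenerate Killing horizon.*

(a) *If it has a nontrivial isometric circle action which commutes with $T$ and has nonempty axis, then $E$ is a nonextremal Kerr exterior* ([CCH, Theorem 3.2]; [CC, §§5–7]).

(b) *If $E$ is analytic and $T$ is hypersurface orthogonal on $E$, then $E$ is a Schwarzschild exterior* ([CC, Theorem 1.4 and §7.2]).

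We also use two textbook facts. First, a Killing field $Z$ and its derivative $F=\nabla Z$ satisfy the linear transport equations
$$\nabla_XZ=FX,\qquad \nabla_XF=\operatorname{Rm}(X,Z).\tag{2.1}$$
Second, call a Killing field $Z$ *circular* if
$$[T,Z]=0,\qquad T^\flat\wedge Z^\flat\wedge dT^\flat=T^\flat\wedge Z^\flat\wedge dZ^\flat=0.$$
In vacuum, a Killing field on a connected open set is circular if it commutes with $T$ and has a zero (Papapetrou, Carter; see [W, §7.1]). Where $T$ and a circular field span a timelike plane $\Pi$, the distribution $\Pi^\perp$ is integrable by Frobenius' theorem.

## 3. The exterior near the horizon

**Lemma 3.1.** *For each compact $C\subset E$ there is $b$ such that $\Phi_tp'\in I^+(p)$ for all $p,p'\in C$ and $t\ge b$. Moreover, $Q$ is a simply connected manifold, and $E\cong\mathbb R\times Q$ with $T=\partial_t$.*

*Proof.* Fix an orbit $o(t)$ in the end. Since the end is connected and $T$ is timelike there, each of its points lies in $I^+(o(-a))\cap I^-(o(a))$ for large $a$. The same then holds for each point of $E$, and one $a$ works for all of $C$. Timelike curves between points of $E$ stay in $E$ and can be translated by $\Phi_t$. So $b=2a$ has the stated property.

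As $E$ has no closed timelike curves, the action is proper and free. Hence $E\to Q$ is a principal $\mathbb R$-bundle, and it is trivial.

The map $\pi|_\Sigma$ is proper. Indeed, suppose $p_n\in\Sigma$ and $\Phi_{t_n}p_n$ converges in $E$. Apply the first assertion to a compact set containing this sequence and one point of $\Sigma$. Since $\Sigma$ is achronal, $t_n$ is bounded. As $\Sigma=\Sigma^0\cap E$ is closed in $E$, a subsequence of $p_n$ converges in $\Sigma$.

An orbit in the end is timelike, so it meets $\Sigma$ once and transversally. Thus $\pi|_\Sigma$ has degree $\pm1$, and is therefore surjective on fundamental groups. Since $\Sigma$ is simply connected, so is $Q$. ∎

**Lemma 3.2.** *There are constants $r_1,\kappa>0$ and $\Omega\ge0$, a vector field $Z$ on $S$, and a vacuum metric on*
$$\mathcal N=\{(U,V)\in\mathbb R^2:|UV|<r_1^2\}\times S$$
*with the following properties.*

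(a) *The fields $K=V\partial_V-U\partial_U$ and $Z$ are Killing. If $\Omega=0$, then $Z=0$. If $\Omega>0$, then $Z$ has a zero and its flow $R_\phi$ has least period $2\pi$.*

(b) *A neighbourhood of $\{U=V=0\}$ is identified isometrically with a neighbourhood of $S$, with $\mathcal H^+=\{U=0\}$. The identification extends to an isometry of the collar $\mathcal C=\mathcal N\cap\{U,V>0\}$ onto an open subset of $E$. Under it, $T=\kappa K+\Omega Z$. The field $K$ is future timelike on $\mathcal C$.*

(c) *Put $r=\sqrt{UV}$ on $\mathcal C$. If $r(p_n)\to0$, then $\pi(p_n)$ leaves every compact subset of $Q$. For $0<c<r_1$ and $R'>R$, the complement of $\pi\{r<c\}\cup\pi\{|x|>R'\}$ in $Q$ is compact.*

(d) *Along a null geodesic in $\mathcal C$, we have $\ddot r<0$ wherever $\dot r=0$.*

In particular $\mathcal C\subset A$, and $Z$ is circular on $\mathcal C$.

*Proof.* (a) The Killing field of Theorem A vanishes on $S$. Its derivative there is a boost of the normal plane, whose rate is constant and nonzero by (2.1). Choose future null normals $L,\underline L$ to $S$, tangent to $\mathcal H^+,\mathcal H^-$, with $g(L,\underline L)=-\frac12$. Use the coordinates
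$$(U,V,y)\mapsto\exp_y(VL-U\underline L)$$
on a small box $\mathcal B=\{|U|,|V|<r_2\}\times S$. Isometries commute with $\exp$, so a constant multiple of the Killing field equals $K$. The horizons are $\{U=0\}$ and $\{V=0\}$, and $E\cap\mathcal B=\{U,V>0\}$. Along $S$ we have $g=dU\,dV+g_S$.

The field $T$ is tangent to the sphere $S$, so it has a zero $y_0\in S$. There $\nabla T$ is the sum of a normal boost $\kappa\nabla K$ and a rotation of $T_{y_0}S$ with some speed $\Omega\ge0$.

If $\Omega=0$, then $T=\kappa K$ by (2.1). Otherwise put $Z=(T-\kappa K)/\Omega$. This field is tangent to $S$. Its time-$2\pi$ flow is the identity to first order at $y_0$, hence is the identity near $S$. By averaging we may take $L$ and $\underline L$ invariant, and then $Z$ acts on the factor $S$ alone.

For $r_1<r_2$, each orbit of $K$ in $\mathcal N$ meets $\mathcal B$ in a nonempty connected set. So the metric extends uniquely to a $K$-invariant metric on $\mathcal N$, which is also $Z$-invariant.

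(b) On $\{U=V=r\}$ we have $K=r(L+\underline L+O(r))$. By invariance, $K$ is future timelike on $\mathcal C$ if $r_1$ is small.

Choose $t_0>0$ with $\Omega t_0\in2\pi\mathbb Z$. If $\kappa\le0$, then $\Phi_{t_0}p\in J^-(p)$ for $p\in E$ close to $S$. Iterating contradicts Lemma 3.1, so $\kappa>0$.

The coordinate map now extends along the orbits of $T=\kappa K+\Omega Z$ to a local isometry $\iota:\mathcal C\to E$. Put $\tau=(2\kappa)^{-1}\log(V/U)$, so that $T\tau=1$. Near $S$, the spacelike hypersurface $\Sigma^0$ is a graph $V=Uk(U,y)$ with $k>0$. Hence there is $a$ such that, for all small $r_1$, every orbit of $K$ in $\mathcal C$ meets $\Sigma\cap\mathcal B$ at a point with $|\tau|<a$. Therefore
$$\iota\{\tau\ge a\}\subset I^+(\Sigma),\qquad \iota\{\tau\le-a\}\subset I^-(\Sigma).\tag{3.1}$$
The sets $I^\pm(\Sigma)$ are disjoint.

Suppose $\iota(p)=\iota(p')$. Translate both points so that $\tau(p)=-\tau(p')$. By (3.1), both have $|\tau|<a$. If $r_1e^{\kappa a}<r_2$, they lie in $\mathcal B$, and so $p=p'$. Thus $\iota$ is injective, and we drop it from the notation.

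(c) If the first assertion fails, we may translate and pass to a subsequence so that $p_n\to p\in E$. By Lemma 3.1, $\Phi_{\pm b}p\in I^\pm(\Sigma)$ for some $b$. Then $\tau(p_n)$ is bounded by (3.1). So $p_n$ approaches $S$, which is disjoint from $E$, a contradiction.

The set in the second assertion is closed, and lies in the image of a compact subset of $\Sigma$.

(d) By invariance it suffices to consider points with $U=V$. There $Xr=0$ means $X^U=-X^V$. At a point of $S$, a nonzero null vector with $X^U=-X^V$ has $X^U\neq0$, so
$$\nabla^2(UV)(X,X)=2X^UX^V<0.$$
By compactness this inequality persists near $S$. Decrease $r_1$ accordingly. ∎

From now on, geodesics and exponential maps are those of $E$. A null geodesic $\gamma$ is *ingoing at $b$* if $\gamma(b)\in\mathcal C$ and $\dot r(b)<0$. By (c), the sets $\{r\le c\}$ with $c<r_1$ are closed in $E$. So (d) gives:
$$\text{if }\dot r\le0\text{ at a point of }\gamma\text{ in }\mathcal C,\text{ then }\gamma\text{ is ingoing at all later parameters.}\tag{3.2}$$

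**Lemma 3.3.** *Every maximal zero-energy null geodesic, with either orientation, is eventually ingoing, and $r\to0$ along it.*

*Proof.* Parametrize geodesics by arclength for a complete $T$-invariant Riemannian metric on $E$. This defines a complete flow on the unit tangent bundle modulo $T$. The zero-energy null vectors form a closed invariant set.

Suppose a half-orbit in this set stayed over a compact subset of $Q$. Its $\omega$-limit set would contain a full orbit over that subset, contrary to (NT).

Zero-energy null geodesics avoid the end, where $T$ is timelike. By Lemma 3.2(c), every half-geodesic therefore meets $\{r<c\}$ for every $c>0$. In particular it is ingoing somewhere, and (3.2) finishes the proof. ∎

## 4. The minimum principle

We begin with a lemma on surfaces. Its model is the flat plane with constant $P$. There it says that a thin tube about a line, with strictly convex radius, locally contains the tangent lines to its boundary.

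**Lemma 4.1.** *For each $C$ there are $\lambda,\varepsilon_0>0$ with the following property. Let $P$ be a smooth function on a Riemannian surface $(\Delta,\sigma)$, and suppose that $P$, $dP$, $\operatorname{Hess}P$ and the Gauss curvature are bounded by $C$. Let $x(s)$ satisfy*
$$\ddot x=\operatorname{grad}P,\qquad|\dot x|^2=2P,\tag{4.1}$$
*where $\ddot x$ is the covariant acceleration. Let $0<\varepsilon<\varepsilon_0$, and let $\mathcal D\subset\Delta$ contain the open balls $B(x(s),\varepsilon e^{\lambda s})$ for all $s$ near $0$. Suppose that $q\notin\mathcal D$ is joined to $x(0)$ by a geodesic of length $\varepsilon$, and that $P(q)\ge0$.*

*Then there is a smooth function $f$ near $q$ with $f(q)=0$, $df(q)\neq0$ and $\{f<0\}\subset\mathcal D$, such that at $q$*
$$H:=\operatorname{Hess}f(\xi,\xi)+\langle dP,df\rangle<0\qquad\text{whenever }\xi f=0\text{ and }|\xi|^2=2P(q).\tag{4.2}$$

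*Proof.* The constants in $O(\cdot)$ depend only on $C$. We take $\lambda$ large in terms of $C$, and then $\varepsilon_0$ small, with $\lambda^2\varepsilon_0\le1$.

Near the segment from $x(0)$ to $q$, use Fermi coordinates $(u,\rho)$ based on the geodesic through $x(0)$ perpendicular to that segment. Then $x(0)=(0,0)$, $q=(0,\varepsilon)$, and
$$\sigma=d\rho^2+j^2du^2,\qquad j(u,0)=1,\quad j_\rho(u,0)=0.$$
The Christoffel symbols vanish at the origin. The Jacobi equation gives $j(q)=1+O(\varepsilon^2)$ and $j_\rho(q)=O(\varepsilon)$.

Write $x(s)=(u(s),\rho(s))$, and put
$$h(s)=\rho(s)+\varepsilon e^{\lambda s},\qquad a=P_\rho(0,0),\qquad\alpha=\dot u(0),\qquad\beta=\sqrt{2P(q)}.$$
For small $s$, the coordinate segment from $x(s)$ to $q$ has length at most $\varepsilon-\rho(s)+cu(s)^2$, where $c$ may depend on $\varepsilon$. This length is at least $\varepsilon e^{\lambda s}$, because $q\notin\mathcal D$. Hence $h-cu^2$ has a local maximum at $0$. With (4.1) this gives
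$$\dot h(0)=0,\qquad \ddot h(0)=a+\lambda^2\varepsilon\le2c\alpha^2.\tag{4.3}$$
In particular $\dot\rho(0)=-\lambda\varepsilon$, so $2P(0,0)=\alpha^2+\lambda^2\varepsilon^2$. Expanding $P$ along the segment to $q$, we obtain
$$\beta^2-\alpha^2=2\varepsilon m,\qquad m=a+\tfrac12\lambda^2\varepsilon+O(\varepsilon).\tag{4.4}$$

If $\alpha=0$, then $m\geq 0$. So $\ddot h(0)=m+\frac12\lambda^2\varepsilon+O(\varepsilon)>0$, contrary to (4.3). Thus $\alpha\ne0$, and we can define $G$ near $0$ by $G(u(s))=h(s)$. Put
$$f=\rho-G(u).$$
A point near $q$ with $f<0$ has the form $(u(s),\rho)$ with $\rho(s)<\rho<h(s)$. It therefore lies in $B(x(s),\varepsilon e^{\lambda s})\subset\mathcal D$.

By (4.3), $G'(0)=0$ and $\alpha^2G''(0)=a+\lambda^2\varepsilon$. The vectors in (4.2) are $\xi=\pm(\beta/j)\partial_u$, so
$$H=P_\rho(q)+\beta^2\Big(\frac{j_\rho}{j}-\frac{G''(0)}{j^2}\Big).$$
Multiplying by $\alpha^2$ and using (4.4) to eliminate $a$, we find
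$$\begin{aligned}\alpha^2H&=\alpha^2\big(a+O(\varepsilon)\big)-\beta^2\big(a+\lambda^2\varepsilon+O(\varepsilon)\big)\\&=-2\varepsilon m^2-(\alpha^2+\beta^2)\,\varepsilon\,\big(\tfrac12\lambda^2+O(1)\big)<0.\qquad∎\end{aligned}$$

No positive lower bound for $P$ was used. This is why the ergosurface, which will correspond to $P=0$, needs no separate treatment.

An *admissible jet* is a triple $(p,Z,F)$ in which $p\in E$, the vector $Z\in T_pE$ spans a timelike plane $\Pi$ with $T$, and $F$ is a skew endomorphism of $T_pE$. For $p\in A$, define
$$\delta=\sup\{c>0:\ \exp_p\xi\text{ is defined and lies in }A\text{ for all }\xi\in\Pi^\perp\text{ with }|\xi|\le c\}.$$
This is a positive, lower semicontinuous function of $(p,\Pi)$, invariant under $\Phi_t$. When a Killing field $Z$ is given, we write it as $\delta(p)$.

**Proposition 4.2 (minimum principle).** *For each compact set $\mathcal K$ of admissible jets there are $\lambda,\varepsilon_0>0$ with the following property. Let $Z$ be a circular Killing field near $p$, with local flow $R_\phi$ and $(p,Z_p,\nabla Z_p)\in\mathcal K$. Let $\gamma$ be a zero-energy null geodesic with $\gamma(0)=p$ and $g(Z,\dot\gamma)=1$. If*
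$$(\phi,s)\mapsto e^{-\lambda s}\,\delta(R_\phi\gamma(s))$$
*has a local minimum at $(0,0)$, then $\delta(p)\ge\varepsilon_0$.*

The constants do not depend on the size of the domain of $Z$.

*Proof.* **Step 1: coordinates and constants.** Identify $\Pi_p^\perp$ isometrically with $\mathbb R^2$. For small $\phi$, put
$$\Psi(t,\phi,x)=\Phi_t\big(\exp_{R_\phi p}(dR_\phi\,x)\big).$$
At $t=\phi=0$, the vector $\partial_\phi\Psi$ is the value at $\theta=1$ of the Jacobi field along $\theta\mapsto\exp_p(\theta x)$ with initial data $(Z_p,\nabla_xZ)$. So the coefficients of $\Psi^*g$ on $\{t=\phi=0\}$ depend only on $x$, the jet and the chosen frame, and they do so smoothly.

By compactness there is a disc $\Delta\subset\mathbb R^2$ about $0$, depending only on $\mathcal K$, such that at $t=\phi=0$ and $x\in\overline\Delta$:

- $d\Psi$ is invertible, and the metric $\sigma$ induced on $\Delta$ is Riemannian;
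- $W:=g_{t\phi}^2-g_{tt}g_{\phi\phi}$ is positive;
- $\sigma$, $\sigma^{-1}$ and $P:=g_{tt}/(2W)$ have $C^3$ bounds depending only on $\mathcal K$.

Radial lines in $\Delta$ are spacetime geodesics, so $x$ is a normal coordinate for $\sigma$. Take $\lambda$ and $\varepsilon_0$ from Lemma 4.1. Decrease $\varepsilon_0$ so that closed $\sigma$-balls of radius at most $2\varepsilon_0$, centred in $\{|x|\le\varepsilon_0\}$, are compact convex geodesic balls in $\Delta$.

**Step 2: reduction to the surface.** For small $x$ we have $\Psi=\Phi_tR_\phi\exp_px$. A geodesic which starts orthogonal to $T$ and $Z$ remains so. Hence $x\mapsto\exp_px$ parametrizes the integral surface of $\Pi^\perp$ through $p$. Near the origin, therefore,
$$\Psi^*g=g_{tt}(x)\,dt^2+2g_{t\phi}(x)\,dt\,d\phi+g_{\phi\phi}(x)\,d\phi^2+\sigma.\tag{4.5}$$

For this metric, the geodesic Hamiltonian at momenta $p_t=0$ and $p_\phi=\ell$ is $\frac12|p_x|_\sigma^2-\ell^2P$. So the $x$-component $x(s)$ of $\gamma$ solves (4.1). More generally, let $X\perp T$ have $x$-component $\xi$, and put $\ell=g(X,\partial_\phi)$. For any function $f(x)$,
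$$g(X,X)=|\xi|^2-2\ell^2P,\qquad\nabla^2f(X,X)=\operatorname{Hess}f(\xi,\xi)+\ell^2\langle dP,df\rangle.\tag{4.6}$$

**Step 3: the balls.** Suppose that $\varepsilon:=\delta(p)<\varepsilon_0$. By the local minimum and $T$-invariance, there is a small $\phi_0>0$ such that
$$\delta\big(\Psi(0,\phi,x(s))\big)\ge\varepsilon e^{\lambda s}\qquad\text{for }|\phi|\le\phi_0\text{ and }s\text{ near }0.\tag{4.7}$$
We may assume that $\Psi$ is a local diffeomorphism for $|\phi|\le\phi_0$ and $x\in\Delta$. Consider the open star-shaped set
$$\mathcal D=\{x\in\Delta:\ \Psi(0,\phi,\theta x)\in A\text{ for all }|\phi|\le\phi_0\text{ and }0\le\theta\le1\}.$$
Near the connected set $\mathbb R\times[-\phi_0,\phi_0]\times\mathcal D$, the geodesics defining $\Psi$ lie in $A$, so $\Psi$ is analytic. Hence (4.5) and (4.6) hold on all of that set.

We claim that $B(x(s),\varepsilon e^{\lambda s})\subset\mathcal D$ for small $s$. By (4.7) at $s=0$, we have $B(0,\varepsilon)\subset\mathcal D$. So for small $s$, the largest open ball $B(x(s),c)$ in $\mathcal D$ contains $0$.

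Suppose that $c<\varepsilon e^{\lambda s}$. By (4.5), $\Psi(0,\phi,\cdot)$ maps the radii of this ball to geodesics orthogonal to $T$ and $Z$. By (4.7), it maps the closed ball into $A$ for each $|\phi|\le\phi_0$. The closed ball is convex and contains $0$, so it lies in the open set $\mathcal D$. This contradicts the maximality of $c$ and proves the claim.

**Step 4: extension.** By the definition of $\varepsilon$, there is $q\in\Delta$ with $|q|=\varepsilon$ and $\hat q:=\exp_pq\notin A$. Then $q\in\partial\mathcal D$. Also $P(q)\ge0$, since $T$ is not timelike at $\hat q$.

Take $f$ from Lemma 4.1, and use the chart $\Psi$ to regard it as a function near $\hat q$, independent of $t$ and $\phi$. By continuity, (4.6) holds at $\hat q$. A nonzero null vector $X\perp T$ has $\ell\ne0$, because $\partial_t$ and $\partial_\phi$ span a timelike plane. Rescale so that $\ell=1$. Then (4.6) and (4.2) give $\nabla^2f(X,X)<0$ whenever $Xf=0$.

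By Theorem B, the Killing field $\partial_\phi$ extends from $\{f<0\}$ to a neighbourhood of $\hat q$. The extension equals $\partial_\phi$ at $\hat q$ by continuity. Since $W(q)>0$, a constant combination of it with $T$ is timelike there. Thus $\hat q\in A$, a contradiction. ∎

## 5. The exterior is analytic

**Theorem 5.1.** *$A=E$. If $\Omega=0$, then $T$ is timelike on all of $E$.*

*Proof.* Points where $T$ is timelike belong to $A$. Every other point lies on a zero-energy null geodesic, whose past meets $\mathcal C$ by Lemma 3.3. It therefore suffices to fix $p\in\mathcal C$ where $T$ is not timelike, and to show that all future zero-energy null geodesics from $p$ stay in $A$.

A future zero-energy null vector $v$ at $p$ satisfies
$$\Omega\,g(Z,v)=-\kappa\,g(K,v)>0.$$
This is impossible if $\Omega=0$, which proves the theorem in that case.

Let $\Omega>0$, and let $\mathcal P$ be the set of these vectors with $g(Z,v)=1$. It is a circle if $T_p$ is spacelike and a point if $T_p$ is null. In both cases it is connected. The vectors $T_p$ and $Z_p$ span a timelike plane, since their span contains $K$.

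For $w\in T_pE$, let $\gamma_w^\phi$ be the geodesic with initial velocity $dR_\phi w$, and put $\gamma_w=\gamma_w^0$. Call $v\in\mathcal P$ *good* if, for some $b>0$ at which $\gamma_v$ is ingoing,

1. every $\gamma_v^\phi$ is defined on $[0,b]$ and maps it into $A$;
2. $\dot\gamma_w^\phi(b)=dR_\phi\,\dot\gamma_w(b)$ for all $\phi$ and all $w\in T_pE$ near $v$.

By (3.2), $\gamma_v$ stays in $\mathcal C$ between any two ingoing parameters. Since $\mathcal C\subset A$ and $R_\phi$ is an isometry of $\mathcal C$, conditions 1 and 2 then hold for every ingoing $b>0$. In particular, $\gamma_v$ stays in $A$ for all $s\geq0$ if $v$ is good.

The set of good vectors is open in $\mathcal P$, by continuous dependence on initial data over the compact cylinder $(\mathbb R/2\pi\mathbb Z)\times[0,b]$.

It is also nonempty. The three-space $\ker dr$ at $p$ contains $K$, so it is Lorentzian. It also contains the nontimelike vector $T$, and hence some $v\in\mathcal P$. By (3.2), $\gamma_v$ remains in $\mathcal C$, so $v$ is good.

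It remains to show that this set is closed. Let $v_n\to v$ with $v_n$ good. By Lemma 3.3, $\gamma_v$ is ingoing at some $b>0$. So is $\gamma_{v_n}$ for large $n$, and we use this $b$ in conditions 1 and 2.

**Step 1: every $\gamma_v^\phi$ is defined on $[0,b]$.** Otherwise, by Lemma 3.3, some $\gamma_v^\phi$ is ingoing at a parameter $b'<b$ with $r(\gamma_v^\phi(b'))<r(\gamma_v(b))$. For large $n$, the geodesic $\gamma_{v_n}^\phi$ is then ingoing at $b'$, and condition 2 gives
$$r(\gamma_{v_n}^\phi(b'))<r(\gamma_{v_n}(b))=r(\gamma_{v_n}^\phi(b)).$$
This contradicts (3.2).

**Step 2: the transported jets are admissible.** For $w$ near $v$, solve (2.1) along $\gamma_w^\phi$, starting from $(Z,\nabla Z)$ at $R_\phi p$. The solution $(Z,F)$ is smooth in $(w,\phi,s)$ and periodic in $\phi$. We have $Z=\partial_\phi\gamma_w^\phi$, since both sides are Jacobi fields with the same initial data. For $w\in\mathcal P$, we have $g(Z,\dot\gamma_w^\phi)=1$, since $F$ is skew.

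For $w=v_n$, Theorem C continues the collar field along these geodesics, and circularity persists by analyticity. So, locally in $(\phi,s)$, the pair $(Z,F)$ is the jet of a single circular Killing field, whose flow shifts $\phi$.

For a constant $c$, put $Y=Z+cT$ and $B=F+c\nabla T$. The following statements hold for $w=v_n$, where $Y$ is a Killing field with derivative $B$. By continuity they hold for $w=v$.

- The inner products $g(T,T)$, $g(T,Z)$ and $g(Z,Z)$ do not depend on $\phi$.
- We have $g(BY,T)=0$ and $T^\flat\wedge Y^\flat\wedge g(B\,\cdot,\cdot)=0$.
- For fixed $s$, the curve $\zeta(\phi)=\Phi_{c\phi}(\gamma_w^\phi(s))$ has velocity $d\Phi_{c\phi}Y$ and acceleration $d\Phi_{c\phi}(BY)$.

Take $w=v$. The vectors $T$ and $Z$ are independent, since $T\ne0$, $g(T,\dot\gamma)=0$ and $g(Z,\dot\gamma)=1$. Their plane $\Pi$ is timelike at $s=0$. Suppose it is degenerate at some $s$, and hence for all $\phi$ at that $s$.

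Then $T$ is not null there. Otherwise $\dot\gamma$ would be parallel to $T$, so that $g(T,Z)\neq0$ and $\Pi$ would be timelike. Thus $T$ is spacelike, and for a suitable $c$ the vector $Y$ is null and orthogonal to $T$ for all $\phi$.

Contracting the four-form identity with $Y$ gives $BY\in\Pi$. Since $g(BY,T)=0$, the vector $BY$ is parallel to $Y$. So $\zeta$ is a reparametrized zero-energy null geodesic. Its projection to $Q$ is periodic and nonconstant, so it is maximal and violates (NT).

Thus $\Pi$ is timelike on the whole cylinder. For large $n$, the jets along all the $\gamma_{v_n}^\phi|_{[0,b]}$ therefore lie in one compact set $\mathcal K$ of admissible jets.

**Step 3: the limit geodesics lie in $A$.** Take $\lambda$ and $\varepsilon_0$ from Proposition 4.2, and let $\delta_n(\phi,s)$ be the value of $\delta$ at the jet over $\gamma_{v_n}^\phi(s)$. The points with $s=0$ or $s=b$ stay in a compact subset of $\mathcal C$. So $\delta_n\ge c_0>0$ there, uniformly in $n$.

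The lower semicontinuous function $e^{-\lambda s}\delta_n$ attains its minimum on the cylinder. If it does so at a point with $0<s<b$, then $\delta_n\ge\varepsilon_0$ there by Proposition 4.2. In either case,
$$\delta_n\ge e^{-\lambda b}\min(c_0,\varepsilon_0)\quad\text{on the whole cylinder, for all large }n.\tag{5.1}$$

Fix $(\phi_0,s)$. Choose an orthonormal frame $e_1,e_2$ of $\Pi^\perp$ at $\gamma_w^\phi(s)$, smooth in $(w,\phi)$ near $(v,\phi_0)$, and put
$$\Theta_w(t,\phi,x)=\Phi_t\big(\exp_{\gamma_w^\phi(s)}(x^1e_1+x^2e_2)\big).$$
The differential of $\Theta_v$ at $(0,\phi_0,0)$ has the independent columns $T,Z,e_1,e_2$. By the implicit function theorem,
$$\gamma_v^{\phi_0}(s)=\Theta_{v_n}(t_n,\phi_n,x_n)\quad\text{with }x_n\to0.$$
By (5.1), this point lies in $A$. So $v$ satisfies condition 1.

Both sides of condition 2 are now analytic in $w$ on a ball about $v$ in $T_pE$, independent of $\phi$. They agree near $v_n$, and hence on the ball. Thus $v$ is good.

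Since $\mathcal P$ is connected, every vector in it is good. ∎

## 6. Proof of Theorem 1

It remains to check the hypotheses of Theorem D.

**An $I^+$-regular extension.** Glue $E$ and $\mathcal N\cap\{V>0\}$ along $\mathcal C$. The result $\mathcal M'$ is Hausdorff by Lemma 3.2(c). It is a vacuum spacetime on which $T$ is complete.

The null hypersurface $\mathcal H=\{U=0,V>0\}$ separates $E$ from $\{U<0\}$, and future timelike curves cross it only out of $E$. Hence in $\mathcal M'$ we have $I^-(\mathcal M_{\rm end})=E$. The domain of outer communications is again $E$, and $\mathcal E^+=\mathcal H$. The $V$-lines in $\mathcal H$ are affinely parametrized generators, so $\nabla_KK=K$ there. Thus $\mathcal H$ is a connected nondegenerate Killing horizon.

Let $\chi\ge0$ be a cutoff with compact support in $\mathcal B\cap\mathcal N$, equal to $1$ near $S$. Move $\Sigma\cup S$ by the flow of $\chi\partial_V$ for a small time $\eta>0$. The image is a spacelike hypersurface in $\mathcal M'$, made of a compact set and the original end. Its boundary $\{U=0,V=\eta\}$ meets each generator of $\mathcal H$ once.

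Its interior is a closed connected hypersurface in the simply connected manifold $E$, so it separates $E$. Future causal curves cross it in one direction only, so it is acausal in $E$. Causal curves of $\mathcal M'$ ending in $E=I^-(\mathcal M_{\rm end})$ lie in $E$, so it is acausal in $\mathcal M'$. Hence $\mathcal M'$ is $I^+$-regular.

**The case $\Omega>0$.** By Theorem 5.1 and Lemma 3.1, $E$ is analytic and simply connected. By Theorem C, $Z$ extends from $\mathcal C$ to a Killing field on $E$, which commutes with $T$.

We show that $Z$ is complete. Along a coordinate ray in the end, with $\varrho=|x|$, equations (2.1) give
$$|\partial_\varrho Z|\le C\big(|F|+\varrho^{-2}|Z|\big),\qquad|\partial_\varrho F|\le C\big(\varrho^{-2}|F|+\varrho^{-3}|Z|\big).$$
Put $\mu(\varrho)=1+\sup_{2R\le|x|\le\varrho}|F|$. The first inequality gives $|Z|\le C\varrho\mu$. The second then gives $\mu(\varrho)\le C+C\int_{2R}^\varrho s^{-2}\mu(s)\,ds$. By Gronwall's inequality $\mu$ is bounded, so $|Z|=O(|x|)$.

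The collar is a union of complete orbits of $Z$. Any other orbit avoids the collar, and by the linear bound it has bounded $|x|$ on bounded time intervals. By Lemma 3.2(c), it stays over a compact subset of $Q$ on such intervals. Since $Z$ is $T$-invariant, it is complete.

Its time-$2\pi$ flow is an isometry equal to the identity on $\mathcal C$, and hence on $E$. Together with the rotations of $\mathcal N$, we obtain a circle action on $\mathcal M'$ which commutes with $T$ and has nonempty axis. By Theorem D(a), $E$ is a nonextremal Kerr exterior.

**The case $\Omega=0$.** By Theorem 5.1, $N:=g(T,T)<0$ on $E$, and $E$ is analytic. We prove staticity by a variant of Lichnerowicz's classical argument.

The twist form $\omega=*(T^\flat\wedge dT^\flat)$ is closed in vacuum and annihilates $T$. So $\omega=d\psi$ for a function $\psi$ on $Q$. Since $\omega=O(|x|^{-2})$, the function $\psi$ has a limit at infinity. On the simply connected box $\mathcal B$, the form $\omega$ has a smooth primitive, which is constant on $S$ because $T=\kappa K$ vanishes there. Evaluating on $\{U=V\}$, we see that $\psi$ also has a limit as $r\to0$.

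Suppose $\psi$ is not constant. Choose a regular value in its range different from both limits. By Lemma 3.2(c), the corresponding level set $\Gamma\subset Q$ is a nonempty compact surface.

The form $\theta=T^\flat/N$ is $T$-invariant and satisfies $\theta(T)=1$. In $E\cong\mathbb R\times Q$, the form $\theta-dt$ therefore descends to $Q$, so $d\theta$ is an exact two-form on $Q$. Moreover,
$$N^2\,d\psi\wedge\theta\wedge d\theta=\omega\wedge T^\flat\wedge dT^\flat=\pm\, g^{-1}(\omega,\omega)\,\mathrm{vol}_g.$$
The right side is nonzero over $\Gamma$, because $\omega$ is nonzero and orthogonal to a timelike vector. Thus $d\theta$ restricts to an exact area form on $\Gamma$, contrary to Stokes' theorem.

Hence $\omega=0$, and $T$ is hypersurface orthogonal on $E$. By Theorem D(b), $E$ is a Schwarzschild exterior, the nonrotating member of the nonextremal Kerr family. This proves Theorem 1. ∎
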